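\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\E}{{\bf E}}
\newcommand{\Prob}{{\bf Pr}}
\newcommand{\whp}{{\bf whp}}
\newcommand{\arb}{{\rm arb}}
\newcommand{\e}{\epsilon}
\newcommand{\proofstart}{\noindent{\bf Proof\hspace{2em}}}
\newcommand{\proofend}{\hspace*{\fill}\mbox{$\Box$}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title{{\bf Decomposing Complete and Random Hypergraphs into Spanning Tight Trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The arboricity of a hypergraph is the least number of $\alpha$-acyclic hypergraphs that partition its edge set. Wang conjectured in 2008 that the complete $k$-uniform hypergraph on $n$ vertices has arboricity $\lceil\binom{n}{k}/(n-k+1)\rceil$ for all $1\le k\le n$. We prove this for every $k$ once $n$ exceeds an absolute constant, and hence for all but finitely many pairs $(n,k)$. Moreover, all parts but one can be taken to be spanning tight trees. For fixed $k\ge3$ we obtain such a partition also in sparse pseudo-random hypergraphs and, with high probability, in the random hypergraph $H(n,p,k)$ with $p\ge C\log n/n$. This bound on $p$ is best possible up to the constant $C=C(k)$.
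\end{abstract}

\section{Introduction}

Splitting a graph into trees is one of the best understood decomposition problems in combinatorics. The theorems of Tutte \cite{Tut} and Nash-Williams \cite{NW1,NW2} determine how many edge disjoint spanning trees a graph has and how many forests are needed to cover it. For the complete graph the answers are $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, the values suggested by counting edges. Both parameters are known for random graphs as well; see Gao, P\'erez-Gim\'enez and Sato \cite{GPS}.

For hypergraphs there are several notions of a forest. We work with $\alpha$-acyclicity, the standard notion in the theory of relational databases (see Beeri, Fagin, Maier and Yannakakis \cite{BFMY}). Our hypergraphs are $k$-uniform, have vertex set $[n]=\{1,\ldots,n\}$, and are identified with their edge sets. The complete one is denoted by $K_n^k$. Throughout the paper
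$$m=n-k\quad\mbox{and}\quad q=n-k+2.$$
A hypergraph is {\em $\alpha$-acyclic}, or simply {\em acyclic}, if its edges can be ordered $E_1,\ldots,E_s$ so that for each $i>1$ the set $E_i\cap(E_1\cup\cdots\cup E_{i-1})$ lies in a single earlier edge. Every edge after the first then brings in at least one new vertex, so $s\le m+1$. If each of these edges brings in exactly one new vertex, we have a {\em tight tree}. The acyclic hypergraphs with $m+1$ edges are precisely the {\em spanning} tight trees.

The {\em arboricity} $\arb(H)$ is the least number of acyclic hypergraphs that partition $H$. Counting edges gives
\begin{equation}\label{lower}
\arb(H)\ge\left\lceil\frac{|H|}{n-k+1}\right\rceil .
\end{equation}
Wang \cite{Wang} conjectured that complete hypergraphs always attain this bound.

\begin{conjecture}\label{conj}
For all $1\le k\le n$ we have $\arb(K_n^k)=\left\lceil\binom{n}{k}/(n-k+1)\right\rceil$.
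\end{conjecture}

The cases $k\in\{1,2,n-2,n-1,n\}$ were the first to be settled (see \cite{CJLT}). Bermond, Chee, Cohen and Zhang \cite{BCCZ} proved the conjecture for $k=3$. Chee, Ji, Lim and Tung \cite{CJLT} proved it for $k=n-3$, and showed that the formula is asymptotically correct when $n-k=O(\log^{1-\delta}n)$ for some $\delta>0$. One source of difficulty is that for $k\ge3$ acyclic hypergraphs do not form a matroid. They are not even closed under deleting edges: $\{123,124,135,236\}$ is acyclic, while $\{124,135,236\}$ is not.

A tight Hamilton path is a spanning tight tree, so decompositions into such paths give further cases. The case $n=2k$ follows in this way from the work of M\"utze, Standke and Wiechert \cite{MSW}. Approximate decompositions of hypergraphs into Hamilton cycles of various types were found by Frieze and Krivelevich \cite{FK}, by Frieze, Krivelevich and Loh \cite{FKL} and by Bal and Frieze \cite{BF}. Very recently, exact decompositions were obtained by Lang, Piga and Sanhueza-Matamala \cite{LPS} and by Fan and Lu \cite{FL}; independent work of Keevash and Staden is also reported in \cite{LPS}. By Corollary 1.6 of \cite{LPS}, Conjecture \ref{conj} holds if $k$ is fixed, $n$ is large in terms of $k$, and $n-k+1$ divides $\binom{n}{k}$.

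Our main result needs no divisibility assumption and allows $k$ to depend on $n$ in any way. A {\em perfect acyclic partition} of $H$ is a partition into $\lfloor|H|/(m+1)\rfloor$ spanning tight trees and, if $m+1$ does not divide $|H|$, one more acyclic hypergraph. Such a partition gives equality in \eqref{lower}. It also contains a largest possible family of edge disjoint spanning tight trees.

\begin{theorem}\label{th1}
There is an absolute constant $n_0$ with the following property. Let $1\le k\le n$ and suppose that
$$n\ge n_0\qquad\mbox{or}\qquad n\ge k^3\qquad\mbox{or}\qquad n\ge10(n-k)^3.$$
Then $K_n^k$ has a perfect acyclic partition. In particular, Conjecture \ref{conj} holds for all but finitely many pairs $(n,k)$.
\end{theorem}

Our second result replaces completeness by two pseudo-randomness conditions. We call the subsets of $[n]$ of size $k-2$ {\em kernels}. The {\em link} $H_K$ of a kernel $K$ is the graph on the $q$ vertices of $[n]\setminus K$ in which $xy$ is an edge whenever $K\cup\{x,y\}\in H$. We call $H$ {\em $(d,\e,\gamma)$-regular} if it has the following properties.
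\begin{description}
\item[$P_a$:] Every set of $k-1$ vertices lies in at least $(1-\e)d$ and at most $(1+\e)d$ edges of $H$.
\item[$P_b$:] For every kernel $K$ and every $X\subseteq[n]\setminus K$ with $|X|\le q/2$, at least $\gamma d|X|$ edges of $H_K$ have exactly one end in $X$.
\end{description}

\begin{theorem}\label{th2}
For all $k\ge3$ and $0<\gamma\le1$ there is an $\e>0$ such that every $(d,\e,\gamma)$-regular $k$-uniform hypergraph on $n\ge k$ vertices with $d\ge1/\e$ has a perfect acyclic partition.
\end{theorem}

Here $d$ does not have to grow with $n$. Theorem \ref{th2} applies to the random hypergraph $H(n,p,k)$, which contains each $k$-set with probability $p$, independently of the others.

\begin{theorem}\label{th3}
For every $k\ge3$ there is a constant $C$ such that the following statements hold for $H=H(n,p,k)$.
\begin{description}
\item[(a)] If $p\ge C\log n/n$, then \whp\footnote{We write \whp\ (with high probability) for ``with probability tending to one as $n\to\infty$''. All logarithms are natural.} $H$ has a perfect acyclic partition.
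\item[(b)] If $1/n\le p\le\log n/(4kn)$, then \whp\ the inequality \eqref{lower} is strict.
\end{description}
\end{theorem}

As in \cite{FK}, we share out the edges of the hypergraph among many auxiliary graphs, chosen so that a spanning structure in one of them lifts to a spanning structure in the hypergraph. In \cite{FK} each edge picks one of its eligible graphs at random, and a small fraction of the edges is lost. Here we first decide how many trees each graph must supply. We then assign all edges at once, using the matroid partition theorem or Hall's theorem, so that nothing is lost. (For decompositions of graphs into stars, the device of fixing the centres before assigning the edges appears in Tarsi \cite{Tar}.) The main work is in the range $k\gg\sqrt n$, where there are far more links than trees and most links cannot be used.

Section \ref{complete} contains the proof of Theorem \ref{th1}. Theorems \ref{th2} and \ref{th3} are proved in Section \ref{pseudo}, and Section \ref{final} lists some questions that remain.

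\section{Complete hypergraphs}\label{complete}

We begin with two tools that will also be needed in Section \ref{pseudo}.

Let $k\ge2$ and let $H$ be any $k$-uniform hypergraph on $[n]$. For $\cA\subseteq H$ and a kernel $K$, let $r_K(\cA)$ be the largest number of edges in a forest of the link $\cA_K$. An {\em allocation} for $H$ is a non-negative function $t$ on the kernels such that $\sum_Kt(K)=|H|/(m+1)$ and $t(K)$ is an integer for all but at most one $K$. We think of $t(K)$ as the number of trees to be taken from the link of $K$.

\begin{lemma}\label{lem1}
Suppose that $H$ has an allocation $t$ such that
\begin{equation}\label{goal}
\sum_Kt(K)\,r_K(\cA)\ge|\cA|\qquad\mbox{for all }\cA\subseteq H.
\end{equation}
Then $H$ has a perfect acyclic partition.
\end{lemma}
\proofstart
The function $r_K$ is the rank function of a matroid on $H$. This is the cycle matroid of $H_K$, with the edges of $H$ not containing $K$ added as loops. Its rank is at most $q-1=m+1$. The edges of a forest can be ordered so that each has an end that lies in no earlier edge. Hence the independent sets of this matroid are acyclic hypergraphs.

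Take $\lfloor t(K)\rfloor$ copies of the matroid for each $K$. If some $t(K)$ is not an integer, then its fractional part is $\rho/(m+1)$, where $\rho$ is the remainder of $|H|$ modulo $m+1$. For this $K$ take one more copy, truncated to rank $\rho$. Its rank function satisfies $\min\{r_K,\rho\}\ge\rho\,r_K/(m+1)$.

The matroid partition theorem of Edmonds and Fulkerson \cite{EF} says that the common ground set of matroids with rank functions $f_1,\ldots,f_s$ can be partitioned into $s$ sets, the $i$th independent in the $i$th matroid, if and only if $\sum_if_i(\cA)\ge|\cA|$ for every subset $\cA$. By \eqref{goal}, our matroids satisfy this condition. The upper bounds $m+1,\ldots,m+1,\rho$ on the sizes of the parts add up to $|H|$, so all of them are attained.
\proofend

The second tool is the Johnson graph $J(n,j)$, $1\le j<n$. Its vertices are the $j$-subsets of $[n]$, and two of them are adjacent if they share $j-1$ elements. It is regular of degree $j(n-j)$. Its distinct eigenvalues, in decreasing order, are
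\begin{equation}\label{eig}
(j-i)(n-j-i)-i,\qquad i=0,1,\ldots,\min\{j,n-j\},
\end{equation}
and the first is simple (see Section 9.1 of \cite{BCN}). For a family $\cF$ of $j$-sets let $\partial\cF$ be the set of edges of $J(n,j)$ between $\cF$ and its complement $\cF^c$. The first two eigenvalues differ by $n$, and so
\begin{equation}\label{cut}
|\partial\cF|\ge n\,|\cF|\,|\cF^c|\Big/\binom{n}{j}.
\end{equation}
Suppose that a function $g$ on the $j$-sets has total sum zero and takes its values in an interval of length $b$. Its sum over $\cF$ equals $|\cF||\cF^c|/\binom{n}{j}$ times the difference between its averages on $\cF$ and on $\cF^c$. Thus
\begin{equation}\label{disc}
\Big|\sum_{F\in\cF}g(F)\Big|\le\frac{b}{n}\,|\partial\cF|.
\end{equation}

From now until the end of the section $H=K_n^k$. If $k=1$ or $m=0$, then $H$ is itself a spanning tight tree. If $m=1$, then any two edges form one and we just pair up the edges. So we assume that $k,m\ge2$. The proof of Theorem \ref{th1} has three cases. The first is the simplest and prepares for the second. The second and third together cover all $k$ when $n$ is large, because $m<n^{1/4}$ then implies $n\ge10m^3$.

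\bigskip

{\bf Case 1:} $n\ge k^3$.

The average value of any allocation is
$$\tau=\frac{\binom{n}{k}}{(m+1)\binom{n}{k-2}}=\frac{q}{k(k-1)}.$$
Given an allocation $t$, we define for each $(k-1)$-set $S$ and each $k$-set $E$
$$c(S)=\sum_{K\subset S}t(K)\qquad\mbox{and}\qquad\ell(E)=\frac2q\sum_{K\subset E}t(K).$$
A kernel lies in $\binom q2$ edges, so $\sum_E\ell(E)=(m+1)\sum_Kt(K)=\binom nk$. In other words, $\ell-1$ has total sum zero. Lemma \ref{lem2} below shows that for every $\cA\subseteq K_n^k$,
\begin{equation}\label{main}
\sum_Kt(K)\,r_K(\cA)-|\cA|\ \ge\ \sum_{E\in\cA}(\ell(E)-1)+\frac1{q^2}\sum_{EE'\in\partial\cA}c(E\cap E').
\end{equation}
The first sum on the right is a rounding error. We will choose $t$ so that the second sum pays for it.

Start with $t(K)=\lfloor\tau\rfloor$ for all $K$. Raise the values by one, a kernel at a time, until the required total is reached; the last increase may be fractional. All values of this allocation lie in $[\lfloor\tau\rfloor,\lfloor\tau\rfloor+1]$. Hence the values of $\ell$ lie in an interval of length $k(k-1)/q$. Since $q\ge k^2(k-1)$ we have $\lfloor\tau\rfloor\ge k$, and so $c(S)\ge k(k-1)$ for all $S$. By \eqref{disc} and $q\le n$, the right side of \eqref{main} is at least
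$$\left(-\frac{k(k-1)}{qn}+\frac{k(k-1)}{q^2}\right)|\partial\cA|\ge0.$$
Lemma \ref{lem1} now gives Theorem \ref{th1} in this case.

\begin{lemma}\label{lem2}
Inequality \eqref{main} holds for all $k,m\ge2$, every allocation $t$ for $K_n^k$ and every $\cA\subseteq K_n^k$.
\end{lemma}
\proofstart
Let $a_S$ be the number of members of $\cA$ that contain the $(k-1)$-set $S$. In the graph $\cA_K$ a vertex $v$ has degree $a_S$, where $S=K\cup\{v\}$. So its component $C_v$ has at least $a_S+1$ vertices, and
$$r_K(\cA)=\sum_{v\notin K}\left(1-\frac1{|C_v|}\right)\ge\sum_{S\supset K}\frac{a_S}{a_S+1}.$$
For $0\le a\le q-1$ we have
$$\frac a{a+1}=\frac aq+\frac{a(q-1-a)}{q(a+1)}\ge\frac aq+\frac{a(q-1-a)}{q^2}.$$
Multiplying by $t(K)$ and summing over $K$, we obtain
$$\sum_Kt(K)\,r_K(\cA)\ge\frac1q\sum_Sc(S)a_S+\frac1{q^2}\sum_Sc(S)a_S(q-1-a_S).$$
If $K\subset E$, then exactly two sets $S$ satisfy $K\subset S\subset E$. So the first term on the right equals $\sum_{E\in\cA}\ell(E)$. Each $S$ lies in $q-1$ sets of size $k$. So $a_S(q-1-a_S)$ counts the edges $EE'\in\partial\cA$ with $E\cap E'=S$.
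\proofend

{\bf Case 2:} $n\ge n_0$ and $m\ge n^{1/4}$.

In this case all implied constants are absolute, and we take $n_0$ large enough for our estimates. Let
$$\mu=\min\{k,m\}\quad\mbox{and}\quad\delta=n^{-1/10},$$
and let $\Pi$ be the transition matrix of the simple random walk on $J(n,k)$. Now $\tau$ may be much smaller than $1$, and we build the allocation at random as follows.
\begin{description}
\item[$A_1$:] Partition the real interval $I=\big[0,\binom nk/(m+1)\big)$ into intervals $I_K$ of length $\tau$, one for each kernel, in any order.
\item[$A_2$:] Partition $I$ a second time, into {\em cells} of length $1$, except that the last cell may be shorter. Pick a uniformly random point in each cell, independently.
\item[$A_3$:] Let $t(K)$ be the total length of the cells whose point lies in $I_K$. Then $t$ is always an allocation, and $\E\,t(K)=\tau$ for every $K$.
\end{description}
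Lemma \ref{lem3} below shows that with positive probability $t$ has the following three properties.
\begin{description}
\item[$Q_a$:] $|\ell(E)-1|\le\delta$ for every $k$-set $E$.
\item[$Q_b$:] $|(\Pi^8\ell)(E)-1|\le\delta/\mu^2$ for every $k$-set $E$.
\item[$Q_c$:] For every $(k+1)$-set $W$ and every $X\subseteq W$,
$$\sum_{x\in X}\ \sum_{y\in W\setminus X}c(W\setminus\{x,y\})\ge\frac q{2k}\,|X|\,|W\setminus X|.$$
\end{description}
Fix such a $t$ and let $\cA\subseteq K_n^k$. Group the edges $EE'\in\partial\cA$ according to the set $W=E\cup E'$, and apply $Q_c$ with $X=\{x\in W:W\setminus\{x\}\in\cA\}$. As $q\le2m$, this gives
$$\frac1{q^2}\sum_{EE'\in\partial\cA}c(E\cap E')\ge\frac{|\partial\cA|}{2kq}\ge\frac{|\partial\cA|}{4km}.$$
In Lemma \ref{lem4} we deduce from $Q_a$ and $Q_b$ that
\begin{equation}\label{err}
\Big|\sum_{E\in\cA}(\ell(E)-1)\Big|\le\frac{|\partial\cA|}{4km}.
\end{equation}
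So the right side of \eqref{main} is again non-negative, and Lemma \ref{lem1} finishes this case. It remains to prove the two lemmas.

\begin{lemma}\label{lem3}
With positive probability, $Q_a$, $Q_b$ and $Q_c$ all hold.
\end{lemma}
\proofstart
There may be exponentially many sets $E$ and $W$, so we use the Local Lemma rather than a union bound. We also use the Chernoff bound in the following form. If $Y$ is a sum of independent random variables with values in $[0,b]$ and $0<\theta\le1$, then
\begin{equation}\label{chern}
\Prob(|Y-\E Y|\ge\theta\,\E Y)\le2\exp\left\{-\frac{\theta^2\,\E Y}{3b}\right\}.
\end{equation}
This applies to every linear combination $\sum_Kb_Kt(K)$ with $0\le b_K\le b$, since each cell contributes an independent summand with values in $[0,b]$.

Fix a $k$-set $E$. The variable $\ell(E)$ has mean $(2/q)\binom k2\tau=1$, and its coefficients are at most $2/q$. So $Q_a$ fails at $E$ with probability at most $2e^{-\delta^2q/6}$.

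Next let $E=E_0,E_1,\ldots,E_8$ be a simple random walk on $J(n,k)$, and let $\pi_K$ be the probability that $K\subset E_8$. Then
$$(\Pi^8\ell)(E)=\frac2q\sum_K\pi_K\,t(K),$$
and this variable has mean $1$. We claim that $\pi_K=O(\mu^{-4})$. Put $D_i=|K\setminus E_i|$, so that $|E_i\setminus K|=D_i+2$. A step of the walk deletes a random element of $E_i$ and inserts a random element of $[n]\setminus E_i$. It changes $D_i$ by at most one. It increases $D_i$ unless the deleted element is outside $K$ or the inserted element is in $K$. Call the step from $E_i$ to $E_{i+1}$ {\em slow} if $D_i\le8$ and $D_{i+1}\le D_i$. Conditionally on the past, a step is slow with probability at most $10/k+8/m\le18/\mu$. If $D_8=0$, then all the $D_i$ are at most $8$ and at most four of the eight steps are increases. So at least four steps are slow, and $\pi_K\le\binom84(18/\mu)^4$, as claimed.

We can therefore use \eqref{chern} with $b=O(1/(q\mu^4))$ and $\theta=\delta/\mu^2$. It shows that $Q_b$ fails at $E$ with probability at most $2e^{-\Omega(\delta^2q)}$.

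Now fix a $(k+1)$-set $W$. By symmetry, in $Q_c$ we need only consider sets $X$ with $1\le|X|\le(k+1)/2$. We have $\E\,c(S)=(k-1)\tau=q/k$. So the double sum in $Q_c$ has mean
$$\frac qk\,|X|\,|W\setminus X|\ge\frac{q|X|}2.$$
For $K\subset W$, the coefficient of $t(K)$ in this sum is the number of pairs in the triple $W\setminus K$ that have exactly one element in $X$. This number is $0$ or $2$. By \eqref{chern} with $\theta=1/2$, property $Q_c$ fails at $W$ with probability at most $\sum_{x\ge1}2n^xe^{-qx/48}$.

Assign to each $k$-set the bad event that $Q_a$ or $Q_b$ fails there, and to each $(k+1)$-set the bad event that $Q_c$ fails there. Since $q\ge n^{1/4}$ and $\delta^2q\ge n^{1/20}$, every bad event has probability at most $\exp\{-n^{1/25}\}$.

The bad event of a set $F$ is determined by the values $t(K)$ with $|K\setminus F|\le8$. These kernels satisfy $|K\triangle F|\le19$, and at most $n^{19}$ sets are within symmetric difference $19$ of any given set. The value $t(K)$ is determined by the points in the cells that meet $I_K$. For a given $K$, these cells meet at most $2/\tau+3\le n^2$ intervals $I_{K'}$. Hence each bad event is mutually independent of all but at most $n^{19}\cdot n^2\cdot n^{19}=n^{40}$ of the others. As $e(n^{40}+1)\exp\{-n^{1/25}\}<1$, the Lov\'asz Local Lemma (see \cite{AS}) shows that with positive probability no bad event occurs.
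\proofend

\begin{lemma}\label{lem4}
If $Q_a$ and $Q_b$ hold, then so does \eqref{err}, for every $\cA\subseteq K_n^k$.
\end{lemma}
\proofstart
Let $g=\ell-1$, which is orthogonal to the constant functions. By \eqref{eig}, the non-trivial eigenvalues of $\Pi$ lie between $-\mu/(km)\ge-1/2$ and $1-n/(km)\le1-1/\mu$. Since $\mu\ge2$, their absolute values are at most $1-1/\mu$. From $Q_a$ and $\binom nk\le n^\mu$ we get
$$\|\Pi^ig\|_\infty\le\|\Pi^ig\|_2\le(1-1/\mu)^i\,\delta\,n^{\mu/2}.$$
Thus the series $h=\sum_{i\ge0}\Pi^ig$ converges, and $g=h-\Pi h$.

The matrix $\Pi$ does not increase the maximum norm. So $\|\Pi^ig\|_\infty\le\delta$ for all $i$ by $Q_a$, and $\|\Pi^ig\|_\infty\le\delta/\mu^2$ for all $i\ge8$ by $Q_b$. Splitting the series at $8$ and at $T=\lceil\mu^2\log n\rceil$, we find that
$$\|h\|_\infty\le8\delta+\frac{T\delta}{\mu^2}+\delta\mu\,n^{-\mu/2}=O(\delta\log n)\le\frac18.$$
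Finally,
$$\sum_{E\in\cA}g(E)=\frac1{km}\sum_{E\in\cA}\ \sum_{E'\mbox{\scriptsize\ adjacent to }E}(h(E)-h(E')).$$
The terms with $E'\in\cA$ cancel in pairs. There are $|\partial\cA|$ other terms, each of absolute value at most $1/4$.
\proofend

{\bf Case 3:} $n\ge10m^3$.

Here the links may have bounded size, and we use a bipartite graph in their place. Write
$$N=\left\lceil\binom nk\Big/(m+1)\right\rceil\quad\mbox{and}\quad\binom nk=(N-1)(m+1)+\rho,$$
so that $1\le\rho\le m+1$. The trees are built as follows.
\begin{description}
\item[$B_1$:] The {\em residue} of a $k$-set is the sum of its elements modulo $n$, taken in $\{0,\ldots,n-1\}$. (This is the colouring of $J(n,k)$ due to Graham and Sloane \cite{GS}.) List the $k$-sets in non-decreasing order of residue, and call the first $N$ of them {\em roots}.
\item[$B_2$:] For each root $R$ except the last, create a {\em slot} $(R,v)$ for each of the $m$ vertices $v\notin R$. For the last root do this for only $\rho-1$ of these vertices. There are $\binom nk-N$ slots, as many as there are non-roots.
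\item[$B_3$:] Let $G$ be the bipartite graph that joins a non-root $E$ to a slot $(R,v)$ whenever $E\subset R\cup\{v\}$. Take a perfect matching of $G$, which exists by Lemma \ref{lem5} below.
\item[$B_4$:] For each root $R$, let $T_R$ consist of $R$ and the sets matched to its slots.
\end{description}
The set matched to $(R,v)$ consists of $v$ and $k-1$ elements of $R$. So the $T_R$ are tight trees. They partition $K_n^k$, and all of them except possibly the last are spanning. The proof of Theorem \ref{th1} is therefore complete once we have the following lemma.

\begin{lemma}\label{lem5}
The graph $G$ has a perfect matching.
\end{lemma}
\proofstart
For a $(k+1)$-set $W$, let $u(W)$ be the number of roots contained in $W$, and let $s(W)$ be the number of slots $(R,v)$ with $R\cup\{v\}=W$. Let $j$ be the residue of the last root. The $k$-subsets of $W$ have distinct residues, so they miss exactly $m-1$ of the $n$ residues. Hence
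\begin{equation}\label{us}
j-m+1\le s(W)\le u(W)\le j+1.
\end{equation}
The average of $u(W)$ is $(k+1)N/\binom nk\le(k+1)/3+1$. Also, $m\ge2$ gives $k+2\ge10m^3-m+2\ge24(m+1)$. Therefore
\begin{equation}\label{jb}
j+1\le\frac{k+1}3+m+1\le\frac38(k+2).
\end{equation}

Let $g(W)=k+1-u(W)-m\,s(W)$. Every non-root lies in $m$ sets $W$, and the numbers of non-roots and of slots are equal. So $g$ has total sum zero. By \eqref{us}, its values lie in an interval of length $m(m+1)$.

We verify Hall's condition. Let $\cA$ be a family of non-roots, and let $\cF$ be the family of $(k+1)$-sets that contain a member of $\cA$. Then $\cA$ has $\sum_{W\in\cF}s(W)$ neighbours in $G$. Let $a(E)\le m$ be the number of members of $\cF$ that contain the $k$-set $E$, and let $\sigma$ be the sum of $a(E)$ over the non-roots $E\notin\cA$. Since $a(E)=m$ for $E\in\cA$, double counting gives $\sum_{W\in\cF}(k+1-u(W))=m|\cA|+\sigma$. By \eqref{disc} and $n\ge4m^2(m+1)$ we obtain
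\begin{equation}\label{hall}
m\Big(\sum_{W\in\cF}s(W)-|\cA|\Big)=\sigma-\sum_{W\in\cF}g(W)\ge\sigma-\frac{|\partial\cF|}{4m},
\end{equation}
where $\partial\cF$ is taken in $J(n,k+1)$.

Call an edge $WW'\in\partial\cF$ {\em good} if $W\cap W'$ is not a root. The number of good edges is the sum of $a(E)(m-a(E))$ over all non-roots $E$, and this is at most $m\sigma$. By \eqref{hall}, it is enough to show that at least a quarter of the edges of $\partial\cF$ are good.

Fix a $(k+2)$-set $Z$ and let $X=\{x\in Z:Z\setminus\{x\}\in\cF\}$. The edges of $\partial\cF$ whose ends have union $Z$ correspond to the pairs $x\in X$, $y\in Z\setminus X$. Such a pair fails to be good only if $Z\setminus\{x,y\}$ is a root. Each $z\in Z$ lies in at most $u(Z\setminus\{z\})\le j+1$ failing pairs. By \eqref{jb}, the number of failing pairs is at most
$$\frac38(k+2)\min\{|X|,|Z\setminus X|\}\le\frac34\,|X|\,|Z\setminus X|.$$
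Summing over $Z$ finishes the proof.
\proofend

\section{Pseudo-random and random hypergraphs}\label{pseudo}

We now prove Theorem \ref{th2} and then deduce Theorem \ref{th3}. The allocation is chosen as in Case 1 above. However, the links are no longer complete, so Lemma \ref{lem2} has to be replaced.

\bigskip

{\bf Case 1:} $H$ is $(d,\e,\gamma)$-regular (Theorem \ref{th2}).

We take $\e$ sufficiently small in terms of $k$ and $\gamma$, and implied constants depend only on $k$ and $\gamma$. By $P_a$, all degrees in every link are $(1+O(\e))d$. In particular $1/q=O(1/d)=O(\e)$. Writing $e_K=|H_K|$, we have
\begin{equation}\label{eK}
\frac{m+1}{e_K}=\frac{2+O(\e)}d.
\end{equation}
Since $\sum_Ke_K=\binom k2|H|$, the average value of an allocation is $(1+O(\e))d/(k(k-1))$. As before, choose an allocation $t$ whose values are all within $1$ of this average. Then
$$t(K)=(1+O(\e))\frac d{k(k-1)}\ge\frac d{k^2}\qquad\mbox{for every }K.$$
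For $E\in H$ we now put
$$\ell(E)=\sum_{K\subset E}t(K)\,\frac{m+1}{e_K}=1+O(\e).$$
Note that $\sum_{E\in H}\ell(E)=|H|$.

Fix $\cA\subseteq H$ and let
$$\nu=\min\{|\cA|,|H\setminus\cA|\}\quad\mbox{and}\quad\nu_K=\min\{|\cA_K|,e_K-|\cA_K|\}.$$
The sums of $\ell-1$ over $\cA$ and over $H\setminus\cA$ cancel, so $\sum_{E\in\cA}\ell(E)=|\cA|+O(\e\nu)$. Lemmas \ref{lem6} and \ref{lem7} below give
$$\sum_Kt(K)\,r_K(\cA)\ge\sum_{E\in\cA}\ell(E)+\frac\gamma{2k^2}\sum_K\nu_K\ge|\cA|+\left(\frac\gamma{6k^5}-O(\e)\right)\nu\ge|\cA|.$$
Theorem \ref{th2} then follows from Lemma \ref{lem1}.

\begin{lemma}\label{lem6}
For every kernel $K$,
$$r_K(\cA)\ge\frac{m+1}{e_K}\,|\cA_K|+\frac\gamma{2d}\,\nu_K.$$
\end{lemma}
\proofstart
Let $A=\cA_K$ and $B=H_K\setminus A$. Let $V_1,\ldots,V_s$ be the vertex sets of the components of $A$, isolated vertices included, with $V_1$ the largest. Then $r_K(\cA)=q-s$.

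Suppose first that $|V_1|\ge q/2$. For each $i\ge2$, at least $(1-O(\e))d$ edges of $H_K$ leave $V_i$. If $|V_i|\ge1/\gamma$, this follows from $P_b$. Otherwise any one vertex of $V_i$ has at least $(1-\e)d-1/\gamma$ neighbours outside $V_i$. In addition, $P_b$ applied to $V_2\cup\cdots\cup V_s$ shows that at least $\gamma d(s-1)$ edges leave $V_1$. All these edges lie in $B$, and each has been counted at most twice. So $2|B|\ge(1+\gamma-O(\e))d(s-1)$. Using \eqref{eK} we get
$$r_K(\cA)-\frac{m+1}{e_K}|A|=\frac{m+1}{e_K}|B|-(s-1)\ge\left(\frac{2\gamma}{1+\gamma}-O(\e)\right)\frac{|B|}d\ge\frac{\gamma|B|}{2d}.$$

Suppose now that $|V_1|<q/2$. By $P_a$ and $P_b$, the number of edges in a component with $x$ vertices is at most
$$\min\left\{\frac{x(x-1)}2,\ \frac{(1+\e-\gamma)dx}2\right\}\le\left(1-\frac\gamma2\right)\frac{d(x-1)}2.$$
Here we use the first term of the minimum if $x\le d/2$. Otherwise $x/(x-1)=1+O(\e)$, and we use the second. Summing over the components gives $|A|\le(1-\gamma/2)\,d\,r_K(\cA)/2$. So $r_K(\cA)\ge(2+\gamma)|A|/d$, and the lemma follows from \eqref{eK}.
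\proofend

\begin{lemma}\label{lem7}
$\sum_K\nu_K\ge\nu/(3k^3)$.
\end{lemma}
\proofstart
Colour the edges of $\cA$ red and the other edges of $H$ blue. Give each kernel the majority colour among the edges that contain it, breaking ties arbitrarily. Then $\Delta=\sum_K\nu_K$ is the number of pairs $K\subset E\in H$ in which $K$ and $E$ have different colours. By symmetry we may assume that the number $b$ of blue kernels is at most $\frac12\binom n{k-2}$.

By \eqref{cut}, at least $nb/2$ edges $KK'$ of $J(n,k-2)$ join a red kernel to a blue one. For each of them, $K\cup K'$ lies in at least $d/2$ edges of $H$. An edge of $H$ contains $k\binom{k-1}2\le k^3/2$ adjacent pairs of kernels. So at least $bdn/(2k^3)$ edges of $H$ contain kernels of both colours, and hence $bdn\le2k^3\Delta$.

At most $\Delta$ blue edges contain a red kernel. At most $b\max_Ke_K\le bdn$ edges contain a blue kernel. Therefore $\nu\le\Delta+bdn\le3k^3\Delta$.
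\proofend

{\bf Case 2:} $H=H(n,p,k)$ (Theorem \ref{th3}).

For part (a), let $\e$ be given by Theorem \ref{th2} for $\gamma=1/4$, and put $d=(m+1)p$. In a link, the number of edges leaving a set of $x\le q/2$ vertices is binomial with mean $x(q-x)p\ge xd/2$. By \eqref{chern}, the probability that $P_a$ or $P_b$ fails is at most
$$2n^{k-1}e^{-\e^2d/3}+2n^{k-2}\sum_{x\ge1}n^xe^{-xd/24}.$$
This is $o(1)$ if $C$ is large enough, and so \whp\ Theorem \ref{th2} applies.

For part (b), call an edge of $H$ {\em isolated} if it shares $k-1$ vertices with no other edge. Let $Y$ be the number of isolated edges. A given $k$-set is an isolated edge with probability $\pi=p(1-p)^{km}$, so $\E Y\ge n^{k-5/4-o(1)}$. Two adjacent vertices of $J(n,k)$ cannot both be isolated edges. Two non-adjacent vertices have at most four common neighbours, so both are isolated edges with probability at most $\pi^2(1-p)^{-4}$. Hence $\E(Y^2)=(1+o(1))(\E Y)^2$. As $k\ge3$, Chebyshev's inequality shows that \whp\ $Y\ge2n$.

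We claim that an acyclic subhypergraph of $H$ containing $i$ isolated edges has at most $m+1-i/2$ edges. This is clear if $i=0$ or if it has just one edge. Otherwise, order its edges $E_1,\ldots,E_s$ as in the definition of acyclicity. Each isolated edge other than $E_1$ brings in at least two new vertices. So does $E_2$ if $E_1$ is isolated. Thus $s\le m+1-\max\{1,i-1\}$, which proves the claim.

Summing over the parts of an optimal partition, we get $|H|\le(m+1)\arb(H)-Y/2$. So \whp\ $\arb(H)\ge|H|/(m+1)+1$, and \eqref{lower} is strict.
\proofend

\section{Concluding remarks}\label{final}

We have proved Wang's conjecture for all $n\ge n_0$, uniformly in $k$. We have not proved it for every $n$: our arguments do not cover the finitely many pairs with $n<\min\{n_0,k^3,10(n-k)^3\}$. The constant $n_0$ comes from Case 2 of Section \ref{complete}. It is effective but very large, and the remaining pairs probably call for an explicit construction.

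The parts produced by Lemma \ref{lem1} are forests with a fixed kernel added to every edge. All their subhypergraphs are acyclic too, which is to say that they are $\beta$-acyclic in the sense of Fagin \cite{Fag}. So the formula of Conjecture \ref{conj} holds for this stronger notion when $n\ge k^3$, and also when $n\ge n_0$ and $k\le n-n^{1/4}$. The trees built in Case 3 need not be $\beta$-acyclic, and it would be interesting to close this gap.

Our method gives no control over the shape of the trees. In particular, it does not decide whether they can be taken to be tight paths when $k$ grows with $n$. Such a result would extend Corollary 1.6 of \cite{LPS} to all uniformities.

Finally, Theorem \ref{th3} places the transition to equality in \eqref{lower} at $p=\Theta(\log n/n)$ for fixed $k\ge3$. We leave open whether this transition is sharp, and whether isolated edges are the last obstruction to disappear.

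\end{document}
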